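\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\cc}{{\rm c}}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\lin}{{\rm lin}}
\newcommand{\nl}{{\rm nl}}
\title{The optimal Huygens profile for a generic non-conservative compressible two-fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We study small solutions of the viscous--capillary two-fluid model with common pressure in $\R^3$. Suppose that the data decay like $(1+|x|^2)^{-r}$ with $r>\frac32$. We bound the density perturbations by $(1+t)^{-2}$ times the sum of a stationary and a moving profile, both of algebraic exponent $b=\min\{2r-\frac52,\frac52\}$. This exponent is optimal for every $r$ and all admissible coefficients. In particular, $\frac52$ cannot be exceeded even for compactly supported data. The exponent known before was $1$, for $r>\frac{19}{10}$. We also prove the refined estimate for the momenta left open by Wu, Wang and Zhang, and show that its exact range of validity is $r\ge\frac{19}{10}$. Sharp $L^p$ rates follow for $1\le p\le\infty$. The proof uses a parity cancellation in the non-conservative pressure term and an integration by parts along the scaling vector field.

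\section{Introduction.}
\subsection{Background and motivation}
Two compressible fluids that share one pressure are described, after volume averaging, by
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_tR^\pm+\dv\m^\pm=0,\\[1mm]
\partial_t\m^\pm+\dv\big(\frac{\m^\pm\otimes\m^\pm}{R^\pm}\big)+\alpha^\pm\nabla P=\dv(\alpha^\pm\tau^\pm)+\sigma^\pm R^\pm\nabla\Delta R^\pm,\\[1mm]
\alpha^++\alpha^-=1,\qquad P=A^\pm(\rho^\pm)^{\bar\gamma^\pm}.
\end{array}\right.
\end{equation}
Here $\alpha^\pm$, $\rho^\pm$, $\mathbf u^\pm$ are the volume fractions, densities and velocities, $R^\pm=\alpha^\pm\rho^\pm$, $\m^\pm=R^\pm\mathbf u^\pm$, and $\tau^\pm=\mu^\pm(\nabla\mathbf u^\pm+\nabla^t\mathbf u^\pm)+\lambda^\pm\dv\mathbf u^\pm\,I$. The coefficients are constants with $\mu^\pm,\sigma^\pm,A^\pm>0$, $2\mu^\pm+3\lambda^\pm\ge0$ and $\bar\gamma^\pm\ge1$. We consider data $(R_0^\pm,\m_0^\pm)$ near $(1,0)$, and bars denote values at this equilibrium.

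For special density-dependent viscosities, weak solutions were constructed by Bresch, Desjardins, Ghidaglia and Grenier \cite{BDGG}, and decay rates were found by Cui, Wang, Yao and Zhu \cite{CWYZ}. Li, Wang, Wu and Zhang \cite{LWWZ} obtained global solutions and optimal $L^2$ rates for constant coefficients.

Our subject is the distribution of the solution in space and time. Put
\[
B_a(y)=\Big(1+\frac{y^2}{1+t}\Big)^{-a},
\]
and let $\cc$ be the sound speed. For the one-phase Navier--Stokes system, the generalized Huygens principle bounds the solution by a diffusion wave $(1+t)^{-3/2}B_{3/2}(|x|)$ and a Huygens wave $(1+t)^{-2}B_{3/2}(|x|-\cc t)$. See Liu--Wang \cite{LW} and Liu--Noh \cite{LN}, and Hoff--Zumbrun \cite{HZ} for the linear theory. For the Boltzmann equation, Lin, Wang and Wu \cite{LWW} sharpened the bound on the nonlinear waves to $(1+t)^{-2}B_{3/2}(|x|)+(1+t)^{-5/2}B_1(|x|-\cc t)$. These results use the divergence form of the nonlinearity, which the terms $\alpha^\pm\nabla P$ do not have.

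The closest work is that of Wu, Wang and Zhang \cite{WWZ}. For small data in $H^8\times H^7$ that decay like $(1+|x|^2)^{-r}$, $r>\frac{19}{10}$, together with four and three derivatives respectively, they obtain
\begin{equation}\label{old}
\begin{aligned}
|R^\pm-1|&\lesssim(1+t)^{-1}B_1(|x|)+(1+t)^{-\frac32}B_1(|x|-\cc t),\\
|\nabla R^\pm|+|\m^\pm|+|\rho^\pm-\bar\rho^\pm|&\lesssim(1+t)^{-\frac32}B_1(|x|)+(1+t)^{-2}B_1(|x|-\cc t).
\end{aligned}
\end{equation}
The Huygens exponent $1$ also appears for the model with unequal pressures \cite{WZ}, and both papers attribute it to the lack of conservation. In \cite[(1.39)]{WWZ} it is left open whether the momenta satisfy the one-phase bound
\begin{equation}\label{conj}
|\m^\pm|\lesssim(1+t)^{-\frac32}B_{3/2}(|x|)+(1+t)^{-2}B_{3/2}(|x|-\cc t).
\end{equation}
We answer this question, and then determine the best exponent for the densities.

\subsection{New formulation of system \eqref{sys} and main results}
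Write $n=(R^+-1,R^--1)$, $\m=(\m^+,\m^-)$ and $U=(n,\m)$. The pressure is the smooth function of $n$ defined by
\begin{equation}\label{Pdef}
\frac{R^+}{\rho^+(P)}+\frac{R^-}{\rho^-(P)}=1.
\end{equation}
Let $e=(e_+,e_-)$ be the unit vector in the direction of $\bar\alpha=(1/\bar\rho^+,1/\bar\rho^-)$, let $e^\perp$ be a unit vector orthogonal to it, and set
\[
\Pi=e\otimes e,\qquad q=e\cdot n,\qquad\theta=e^\perp\cdot n,\qquad
\cc^2=|\bar\alpha|^2\Big(\sum_\pm\frac1{(\bar\rho^\pm)^2P'(\bar\rho^\pm)}\Big)^{-1}.
\]
This is the sound speed of \cite{WWZ}. By \eqref{Pdef}, $P=\bar P$ exactly when $q=0$, and $\bar\alpha^\pm\partial_qP(0)=\cc^2e_\pm$. Hence $|\rho^\pm-\bar\rho^\pm|\approx|q|$ for small $n$.

\begin{theorem}\label{T1}
Let $r>\frac32$, $\gamma=\min\{2r,5\}$ and $b=\gamma-\frac52$. If $\ve$ is small enough and
\begin{equation}\label{data}
\sum_{j\le3}|\nabla^j(R_0^\pm-1)|+\sum_{j\le2}|\nabla^j\m_0^\pm|\le\ve(1+|x|^2)^{-r},
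\end{equation}
then \eqref{sys} has a global solution. It is classical for $t>0$, is unique among solutions that stay small in $C^{5/2}\times C^{3/2}$, and satisfies
\begin{align}
|R^\pm-1|&\lesssim\ve\big\{(1+t)^{-1}B_{\gamma/2}(|x|)+(1+t)^{-2}B_b(|x|-\cc t)\big\},\label{En}\\
|\nabla R^\pm|+|\m^\pm|&\lesssim\ve\big\{(1+t)^{-\frac32}B_{3/2}(|x|)+(1+t)^{-2}B_b(|x|-\cc t)\big\},\label{Em}\\
|\rho^\pm-\bar\rho^\pm|&\lesssim\ve(1+t)^{-2}\big\{B_b(|x|)+B_b(|x|-\cc t)\big\}.\label{Eq}
\end{align}
If $r\ge\frac{19}{10}$, then \eqref{conj} holds as well, with a constant $O(\ve)$.
\end{theorem}

\begin{theorem}\label{T2}
Fix any admissible coefficients, any $r>\frac32$ and any sufficiently small $\ve>0$. Each of the following occurs for some smooth data satisfying \eqref{data}.
\begin{itemize}
\item[(i)] Estimate \eqref{Eq} fails, whatever the constant, when $b$ is replaced by any $b'>b$. For $r\ge\frac52$ the data can be taken compactly supported.
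\item[(ii)] If $r<\frac{19}{10}$, estimate \eqref{conj} fails.
\item[(iii)] Estimate \eqref{Em} fails when $B_{3/2}$ is replaced by any $B_a$ with $a>\frac32$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Cor}
In Theorem \ref{T1}, for $1\le p\le\infty$,
\[
\|n\|_{L^p}\lesssim\ve(1+t)^{-1+\frac3{2p}},\qquad\|\rho^\pm-\bar\rho^\pm\|_{L^p}\lesssim\ve(1+t)^{-2+\frac5{2p}},
\]
\[
\|\m\|_{L^p}\lesssim\ve\big\{(1+t)^{-2+\frac5{2p}}+(1+t)^{-\frac32+\frac3{2p}}\big\}.
\]
For suitable compactly supported data the reverse inequalities hold for large $t$.
\end{corollary}

\begin{remark}
For $r>\frac{19}{10}$ we have $b>\frac{13}{10}$, so every spatial exponent in \eqref{old} increases. The Huygens wave of $R^\pm$ and the diffusion wave of $\rho^\pm$ also gain a factor $(1+t)^{-1/2}$, and no $H^8\times H^7$ assumption is needed. For $r\ge\frac52$, the bound on the density perturbations at $|x|=\cc t/2$ improves from $t^{-5/2}$ to $t^{-9/2}$. The bounds of \cite{LW,LN,LWW} quoted above give at best $t^{-7/2}$ there.
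\end{remark}

\begin{remark}
For identical phases with equal data, \eqref{sys} is the one-phase Navier--Stokes--Korteweg system, so the theorems apply to it. We claim optimality of $b$ in \eqref{Eq} only, not in \eqref{En} or \eqref{Em}. Capillarity is used throughout, and the case $\sigma^\pm=0$ is not covered.
\end{remark}

The proof has three steps. First, the singular factors $|\xi|^{-1}$ of the two diffusive modes cancel each other. Hence the ``Riesz wave-IV'' of \cite{WWZ} actually decays rapidly in space.

Second, the non-conservative term equals $h(n)q\nabla\theta$ up to a gradient. This refines the observation of \cite{WWZ} that it carries the fast-decaying factor $q$. Its $L^1$ norm is $O(t^{-2})$, which suffices for \eqref{conj}. No second linear combination of the momenta, as sought in \cite{WWZ}, is required.

Third, to reach the exponent $\frac52$ we use the oscillation of the Huygens wave, by integrating by parts along $S=t\partial_t+x\cdot\nabla$. We also use that $q\nabla\theta$ is odd to leading order, so that its mean is $O(t^{-5/2})$. Commuting with $S$ is Klainerman's method \cite{K}, and its use for decay inside the cone is familiar from wave equations \cite{MTT}. The obstruction at $\frac52$ is the quadrupole moment of $\m\otimes\m$. It is a compressible analogue of the spatial spreading of incompressible flows \cite{DS,BV}.

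\medskip\noindent{\bf Notation.} We write $T=\jp t=1+t$, $\jp x=1+|x|$, $\varrho=|x|$, $\omega=x/|x|$, and
\[
X=1+\frac{|x|}{\sqrt T},\qquad Y=1+\frac{||x|-\cc t|}{\sqrt T},\qquad Z=\sqrt T+X\approx X+Y,\qquad\ell=\min\{X,Y\}.
\]
Fix any $0<\vartheta<1$. In the \emph{inner region} $|x|\le\vartheta\cc t$ we have $Y\approx Z\approx\sqrt T$ and $\ell\approx X$. In the \emph{outer region} $|x|\ge\vartheta\cc t$ we have $X\approx Z$ and $\ell\approx Y$. On the cone $\mathcal C=\{|x|\le\cc t\}$ we have $Z\approx\sqrt T$. For $\beta>2$ let
\[
\D_\beta=T^{-\frac32}X^{-\beta},\qquad\Hh_\beta=T^{-\frac32}Y^{2-\beta}Z^{-2},\qquad\E_\beta=\D_\beta+\Hh_\beta\approx T^{-\frac32}X^{-2}\ell^{2-\beta}.
\]
These have bounded integrals in $x$ when $\beta>3$. The letter $N$ denotes an arbitrarily large number. Convolution in $x$ is $*$, and $K\star F=\int_0^tK(\tau)*F(s)\,ds$ with $\tau=t-s$. Differentiating $(K\star F)(\lambda x,\lambda t)$ at $\lambda=1$ gives
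\begin{equation}\label{Sconv}
S(K\star F)=(SK+4K)\star F+K\star SF.
\end{equation}

\section{Green's function}
\subsection{Linearization and reformulation}
Regard $\alpha^\pm$ and $P$ as functions of $(q,\theta)$, and let $\Psi^\pm=\int_0^q\alpha^\pm\partial_qP\,dq'$. Then
\[
\alpha^\pm\nabla P=\nabla\Psi^\pm+(\alpha^\pm\partial_\theta P-\partial_\theta\Psi^\pm)\nabla\theta.
\]
The last coefficient vanishes at $q=0$, and $\Psi^\pm=\cc^2e_\pm q+q\,O(n)$. For the capillary term use $u\nabla\Delta u=\dv[(u\Delta u+\frac12|\nabla u|^2)I-\nabla u\otimes\nabla u]$. System \eqref{sys} becomes
\begin{equation}\label{ref}
\begin{cases}
n_t+\dv\m=0,\\
\m_t+\cc^2\Pi\nabla n-\nu_1\Delta\m-\nu_2\nabla\dv\m-\sigma\nabla\Delta n=f:=F_0+\dv F_1.
\end{cases}
\end{equation}
Here $\nu_1,\nu_2,\sigma$ are the positive diagonal matrices with entries $\mu^\pm/\bar\rho^\pm$, $(\mu^\pm+\lambda^\pm)/\bar\rho^\pm$, $\sigma^\pm$. With $h$ standing for various smooth functions,
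\begin{equation}\label{F}
F_0=h(n)\,q\nabla\theta,\qquad F_1=-\m\otimes\m+\sum h(n)\{qn,\ n\nabla\m,\ \m\nabla n,\ n\nabla^2n,\ \nabla n\nabla n,\ n\m\m\},
\end{equation}
where $(\m\otimes\m)^\pm=\m^\pm\otimes\m^\pm$. With $\nu=\nu_1+\nu_2$, it follows that
\begin{equation}\label{wave}
n_{tt}-\cc^2\Pi\Delta n-\nu\Delta n_t+\sigma\Delta^2n=-\dv f.
\end{equation}

\subsection{Compressible part}
Let $W$ be the $2\times2$ matrix solution of the homogeneous equation \eqref{wave} with $W(0)=0$ and $W_t(0)=\delta_0I$. For $k=|\xi|$, the Laplace transform of $\hat W$ is $\mathcal M(\lambda)^{-1}$, where
\[
\mathcal M(\lambda)=\lambda^2+\lambda k^2\nu+\cc^2k^2\Pi+k^4\sigma.
\]
The divergence-free part of $\m$ evolves by the heat kernel $\Gamma$, with $\hat\Gamma=e^{-\nu_1k^2t}$. The gradient part is determined by $\dv\m=-n_t$. So the Green's function $G$ of \eqref{ref} has the blocks
\begin{equation}\label{blocks}
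\begin{aligned}
G_{nn}&=W_t-\Delta W\nu,&G_{nm}&=-\nabla^tW,\\
G_{mn}&=-\nabla W(\cc^2\Pi-\sigma\Delta),\qquad&G_{mm}&=\Gamma I-\nabla^2(-\Delta)^{-1}(W_t-\Gamma).
\end{aligned}
\end{equation}

\noindent{\bf Low frequency part.} Indices $1,2$ refer to the basis $(e,e^\perp)$.

\begin{lemma}\label{low}
For small $k$,
\[
\hat W=t\,\Phi(tk^2)(I-\Pi)+\oint e^{\zeta tk^2}B(\zeta,k^2)\,d\zeta+\frac{e^{\lambda(k)t}Q(k)-e^{\lambda(-k)t}Q(-k)}{k}.
\]
The contour is fixed and lies in $\operatorname{Re}\zeta<0$, and $B,\lambda,Q$ are analytic, with
\[
\lambda(k)=i\cc k-\tfrac12\nu_{11}k^2+O(k^3),\qquad Q(0)=\Pi/(2i\cc).
\]
The function $\Phi$ is entire, $\Phi(0)=1$, and all its derivatives decay exponentially on $[0,\infty)$.
\end{lemma}

\begin{proof}
$\hat W$ is the sum of the residues of $e^{\lambda t}\mathcal M^{-1}$ at the four zeros of $\det\mathcal M$. Let $\chi_s(\zeta)=\zeta^2+\nu_{22}\zeta+\sigma_{22}$; its roots have negative real part. For $\lambda=k^2\zeta$,
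\[
\mathcal M_{11}=k^2(\cc^2+O(k^2)),\quad\mathcal M_{12}=O(k^4),\quad\mathcal M_{22}=k^4\chi_s(\zeta),\quad\det\mathcal M=k^6(\cc^2\chi_s(\zeta)+O(k^2)).
\]
A contour around the roots of $\chi_s$ therefore encloses two zeros. On it, $k^2\mathcal M^{-1}-(k^2\chi_s)^{-1}(I-\Pi)$ is analytic in $(\zeta,k^2)$. This gives the first two terms, with $\Phi(y)=(2\pi iy)^{-1}\oint e^{\zeta y}\chi_s(\zeta)^{-1}d\zeta$. Since $\oint\chi_s^{-1}d\zeta=0$, $\Phi$ is entire. A double root needs no separate treatment.

For $\lambda=k\zeta$ we have $k^{-4}\det\mathcal M=(\zeta^2+\cc^2+k\zeta\nu_{11})(\zeta^2+k\zeta\nu_{22})+O(k^2)$. The simple root near $\zeta=i\cc$ gives $\lambda(k)$, and the residue of $\mathcal M^{-1}$ there is $Q(k)/k$. Since $\mathcal M$ is even in $k$, the last zero is $\lambda(-k)$, with residue $-Q(-k)/k$.
\end{proof}

\noindent{\bf Middle and high frequency parts.} The pair $(k^2\hat W,\hat W_t)$ solves a linear system with matrix
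\[
k^2\begin{pmatrix}0&I\\-\sigma-\cc^2y\Pi&-\nu\end{pmatrix},\qquad y=k^{-2}.
\]
Both $\nu$ and $\sigma+\cc^2y\Pi$ are positive definite. So the matrix in parentheses has its spectrum in the open left half plane, uniformly for $y$ in compact subsets of $[0,\infty)$. For each $\eta>0$ we obtain
\begin{equation}\label{high}
|\partial_\xi^\alpha(t\partial_t)^i(k^2\hat W,\hat W_t)|\lesssim k^{-|\alpha|}e^{-k^2t/C}\qquad(k\ge\eta).
\end{equation}

Let $w>0$ satisfy $w(x)\le C\jp{x-y}^{N_0}w(y)$. With inhomogeneous dyadic blocks $\Delta_j$, put $\|u\|_{s,w}=\sup_j2^{js}\|w^{-1}\Delta_ju\|_\infty$. For non-integer $s>0$ this is equivalent to $\sup_xw(x)^{-1}\|u\|_{C^s(B(x,1))}$; see \cite[Ch.~4]{ET}. Set $\|U\|_w=\|n\|_{5/2,w}+\|\m\|_{3/2,w}$.

\begin{lemma}\label{short}
Let $K$ be $S^iG$ or $(t\nabla)^iG$, possibly multiplied by a smooth function of $t$. For $0<t\le2$,
\[
\|K(t)*U_0\|_w\lesssim\|U_0\|_w,\qquad\Big\|\int_0^tK(\tau)*(0,f(\tau))\,d\tau\Big\|_w\lesssim\sup_\tau\|f(\tau)\|_{-1/2,w}.
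\]
\end{lemma}

\begin{proof}
The symbol $\hat G$ is smooth in $(\xi,t)$. By \eqref{blocks} and \eqref{high}, the blocks of $\hat K$ satisfy $|\partial_\xi^\alpha\hat K|\lesssim\jp\xi^{d-|\alpha|}e^{-k^2t/C}$, where $d=0,-1,1,0$ for $nn,nm,mn,mm$. Hence $\int|\Delta_jK|\jp x^{N_0}dx\lesssim2^{jd}e^{-4^jt/C}$. This gives the first bound. Integration in $\tau$ gains $4^{-j}$ and gives the second.
\end{proof}

\section{Pointwise space-time behavior of Green's function}
Let $L=\partial_t+\cc\partial_\varrho$. We use three classes of smooth kernels on $t\ge1$.
\begin{itemize}
\item A \emph{diffusion kernel of order $a$}, written $K\in\mathbb D^a$, satisfies $|\nabla^j(t\partial_t)^iK|\lesssim T^{a-j/2}\D_N$ for all $i,j,N$.
\item A \emph{Huygens kernel of order $a$}, written $K\in\mathbb H^a$, is supported in $\cc t/2\le|x|\le2\cc t$. It is $O(T^a\Hh_N)$ for all $N$, and remains so after any product of the fields $tL$, $\sqrt t\,\partial_\varrho$, $x_i\partial_j-x_j\partial_i$ is applied.
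\item A \emph{Riesz kernel of order $a$} satisfies $|\nabla^jS^iK|\lesssim T^{a-j/2}(\D_3\mathbf 1_{|x|\le2\cc t}+\E_N)$ for all $i,j,N$.
\end{itemize}
Since $S=tL+(\varrho-\cc t)\partial_\varrho$, the field $S$ preserves each class. The gradient lowers the order by $\frac12$. We also set
\[
\mathbb H^a_l=\Big\{\sum_{i=0}^l\partial_\varrho^iK_i:\ K_i\in\mathbb H^{a-l+i}\Big\}.
\]
The formula $\nabla K=\partial_\varrho(\omega K)+\varrho^{-1}\nabla_\omega K$ shows that $\nabla\mathbb H^a_l\subset\mathbb H^a_{l+1}$.

\begin{lemma}\label{W}
For $t\ge1$, $W=W^D+W^H$ with radial $W^D\in\mathbb D^1$ and $W^H\in\mathbb H^1$. Moreover,
\[
W^D-\mathcal F^{-1}[t\Phi(t|\xi|^2)](I-\Pi)\in\mathbb D^0,\qquad W^H-\psi\Big(\frac\varrho{\cc t}\Big)\frac{g(\varrho-\cc t,t)}{4\pi\cc\varrho}\Pi\in\mathbb H^{1/2}.
\]
Here $g$ is the one-dimensional heat kernel of diffusivity $\nu_{11}/2$, and $\psi\in C_c^\infty(\frac12,2)$ equals $1$ near $1$.
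\end{lemma}

\begin{proof}
Call a kernel negligible if all its derivatives are $O((t+|x|)^{-N})$ for every $N$. Let $\chi(k)$ be an even low-frequency cutoff. By \eqref{high}, $(1-\chi)\hat W$ gives a negligible kernel, and so does $(1-\chi)t\Phi(tk^2)$. After the change $\xi\to\xi/\sqrt t$, the product of $\chi$ and the contour integral in Lemma \ref{low} is bounded in the Schwartz class. The same holds for its $t\partial_t$ derivatives, so it gives a kernel in $\mathbb D^0$.

By the radial inversion formula, the last term of Lemma \ref{low} gives
\[
\frac{H(\varrho-\cc t,t)-H(-\varrho-\cc t,t)}\varrho=\frac1{2\pi}\int_{S^2}\partial_yH(x\cdot\omega'-\cc t,t)\,d\omega',
\]
where
\[
H(y,t)=\frac i{4\pi^2}\int_\R\chi(k)e^{-iky+(\lambda(k)-i\cc k)t}Q(k)\,dk.
\]
The change $k\to k/\sqrt t$ yields $|(t\partial_t)^i\partial_y^jH|\lesssim t^{-(1+j)/2}(1+|y|/\sqrt t)^{-N}$. The difference $H-g\Pi/(4\pi\cc)$ obeys these bounds with an extra factor $t^{-1/2}$. Take $W^H=\psi(\varrho/\cc t)H(\varrho-\cc t,t)/\varrho$. What remains is negligible; near $x=0$ this is seen from the integral over $S^2$. We include all negligible terms in $W^D$.
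\end{proof}

Let $\chi_0(t)$ be smooth, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. Put $G^S=\chi_0G$. Below, the ``row'' of a quantity means the kernels that produce it from $U_0$.

\begin{proposition}\label{G}
$G=G^S+G^D+G^H$, where $G^D$ and $G^H$ vanish for $t\le1$ and have the following orders.
\[
\begin{array}{c|ccccccc}
\text{row}&n&\nabla n&\nabla^2n&\nabla\theta&q&\m&\nabla\m\\\hline
G^D&\frac12&0&-\frac12&0&-\frac12&0&-\frac12\\[1mm]
G^H&\frac12&0&-\frac12&-\frac12&\frac12&\frac12&0
\end{array}
\]
The entries of $G^H$ are Huygens kernels. The block $G^D_{mm}$ is a Riesz kernel, and the other entries of $G^D$ are diffusion kernels. In addition:
\begin{itemize}
\item[(a)] In the rows $q$ and $\nabla\theta$, the entries of $G^D$ acting on $n_0$ have order $\frac12$ less than stated. Those acting on $\m_0$ are odd in $x$ for $q$, and even for $\nabla\theta$.
\item[(b)] $G^H_{nm},G^H_{mm}\in\mathbb H^1_1$.
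\item[(c)] Let $A=-\partial_yg(\varrho-\cc t,t)/(4\pi\varrho)$. For $t\ge2$, up to $O(\Hh_N)$, the blocks $nn,nm,mn,mm$ of $G^H$ equal $\psi A\Pi$ times $1$, $\omega^t/\cc$, $\cc\omega$, $\omega\otimes\omega$ respectively.
\end{itemize}
\end{proposition}

\begin{proof}
Insert Lemma \ref{W} into \eqref{blocks} and multiply by $1-\chi_0$. Note that $\Pi W^D,W^D\Pi\in\mathbb D^0$ and $(I-\Pi)W^H\in\mathbb H^{1/2}$. This proves everything except the claims on $G_{mm}$.

For that block, write $W_t-\Gamma=J-\cc\dv(\omega W^H)$ with
\[
J=W^D_t-\Gamma+(L+2\cc/\varrho)W^H\in\mathbb D^0+\mathbb H^0.
\]
The radial field $\omega W^H$ is a gradient. Hence, apart from the factor $1-\chi_0$, we may take
\begin{equation}\label{Gmm}
G^H_{mm}=-\cc\nabla(\omega W^H),\qquad G^D_{mm}=\Gamma I-\nabla^2(-\Delta)^{-1}J.
\end{equation}
Since $J$ is radial,
\begin{equation}\label{Newton}
\nabla^2(-\Delta)^{-1}J=-J\,\omega\otimes\omega+(3\omega\otimes\omega-I)\varrho^{-3}\int_0^\varrho J(u)u^2du.
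\end{equation}
For $\varrho\ge\min\{\sqrt t,\cc t/2\}$, differentiate \eqref{Newton}. The integral is bounded, and it is $O(X^{-N})$ for $\varrho\ge2\cc t$ because $\int J\,dx=\hat W_t(0,t)-I=0$. For smaller $\varrho$, the $\mathbb H^0$ part of $J$ contributes nothing. The $\mathbb D^0$ part contributes $O(t^{-(3+j)/2})$ to the $j$-th derivative, by the Fourier transform. Finally, $S$ commutes with $\nabla^2(-\Delta)^{-1}$, and $S^iJ$ has the same properties as $J$.
\end{proof}

\section{Pointwise estimates for the nonlinear system}
We solve $U=U_\lin+U_\nl$, where $U_\lin=G*U_0$ and $U_\nl=G\star(0,f)$. Superscripts $S,D,H$ denote the contributions of the three parts of $G$. Let $w_0=\jp x^{-\gamma}$. We may assume that
\begin{equation}\label{smooth}
\|\nabla^kU_0\|_{w_0}\lesssim\ve\qquad(k\le2).
\end{equation}
Indeed, \eqref{data} gives this for $k=0$. Use Lemma \ref{short}, \eqref{F} and $t\nabla=\tau\nabla+s\nabla$. They show that the Duhamel map is a contraction on a ball of radius $O(\ve)$ for the norm $\sum_{k\le2}\sup_{t\le1}t^k\|\nabla^kU(t)\|_{w_0}$. (This way of obtaining smoothing follows \cite{An}.) We then restart at $t=1$, which changes all weights by bounded factors. The same argument with $w=1$ on successive unit intervals gives uniqueness. It also shows that small solutions are classical for $t>0$.

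Write $[u](x,t)=\|u(\cdot,t)\|_{C^{1/2}(B(x,1))}$ and $\beta\wedge3=\min\{\beta,3\}$. For $2<\beta\le5$, let $\|U\|_{\V_\beta}$ be the best constant in
\begin{equation}\label{V}
\begin{aligned}
[n]&\lesssim T^{\frac12}\E_\beta,&[\nabla n]&\lesssim\E_\beta,\\
[q]&\lesssim T^{-\frac12}\D_{\beta\wedge3}+T^{\frac12}\Hh_\beta,\qquad&[\nabla\theta]&\lesssim\D_\beta+\tfrac YZ\Hh_\beta,\\
[\m]&\lesssim\D_{\beta\wedge3}+T^{\frac12}\Hh_\beta,&[\nabla\m]+[\nabla^2n]&\lesssim T^{-\frac12}\D_{\beta\wedge3}+\Hh_\beta.
\end{aligned}
\end{equation}
All these weights dominate $T^{-1/2}\E_\beta$, since $Y/Z\gtrsim T^{-1/2}$. They satisfy the hypothesis on $w$ uniformly in $t$, and they change by bounded factors in unit time. Put $k_0=0$ if $\gamma\le4$ and $k_0=2$ if $\gamma>4$. We work with the norm
\[
\|U\|=\sum_{k\le k_0}\|S^kU\|_{\V_{\gamma-k}},
\]
where $S$ is taken in the sense of distributions. For the parts $D$ and $H$, H\"older seminorms are estimated by putting one more gradient on the kernel.

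\subsection{Initial propagation}
\begin{lemma}\label{linear}
$\|U_\lin\|\lesssim\ve$. Moreover, with $\mathcal W=T^{-2}Y^{-N}+T^{\frac{1-\gamma}2}Y^{2-\gamma}Z^{-2}$,
\[
|n_\lin|\lesssim\ve(T^{\frac12}\D_\gamma+\mathcal W),\quad|q_\lin|\lesssim\ve(T^{-\frac12}\D_\gamma+\mathcal W),\quad|\m_\lin|\lesssim\ve(\D_3+\Hh_\gamma+\mathcal W).
\]
\end{lemma}

\begin{proof}
For $G^S$, use Lemma \ref{short}, \eqref{smooth} and $S(K*u)=(SK+3K)*u+K*(y\cdot\nabla u)$. For the other parts use
\begin{equation}\label{Sdata}
S(K*u)=(SK)*u+\nabla K*(yu).
\end{equation}
Thus applying $S^k$ amounts to replacing $w_0$ by
\[
u_k=(1+|y|/\sqrt T)^kw_0\lesssim\D_\gamma(y,0)+T^{\frac{3-\gamma}2}\D_{\gamma-k}(y,t).
\]
By Lemma \ref{basic} and the elementary bound $\D_N*\D_\beta\lesssim\D_\beta$,
\[
\D_N*u_k\lesssim\D_{\gamma-k},\qquad\Hh_N*u_k\lesssim\Hh_{\gamma-k},\qquad(\D_3\mathbf 1_{|x|\le2\cc t})*u_k\lesssim\D_{(\gamma-k)\wedge3}.
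\]
The table in Proposition \ref{G} now gives \eqref{V} with $\beta=\gamma-k$.

Splitting at $|y|=|x|/2$ gives the sharper bound $\D_N*w_0\lesssim\D_N+T^{(3-\gamma)/2}\D_\gamma$. Averaging over the sphere of radius $\cc t$, by \eqref{sph}, gives $T^{1/2}\Hh_N*w_0\lesssim\mathcal W$.
\end{proof}

\subsection{Nonlinear coupling}
\begin{lemma}\label{Duh}
If $3<\kappa\le5$, $[F_0]\le T^{-2}\E_\kappa$ and $[F_1]\le T^{-3/2}\E_\kappa$, then $\|(S^iG)\star(0,f)\|_{\V_\kappa}\lesssim1$ for every $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{short}, the part $S$ is $O(T^{-3/2}\E_\kappa)$ in $C^{5/2}\times C^{3/2}$ of unit balls. For the other parts, apply Lemma \ref{couple} to each column of the table in Proposition \ref{G}, and use $T^{-1}\D_3\mathbf 1_{\mathcal C}\lesssim\D_5$.
\end{proof}

\begin{lemma}\label{prod}
If $\|U\|\lesssim\ve$, then
\begin{equation}\label{src}
[F_0]\lesssim\ve^2T^{-2}\E_{2\gamma-2},\qquad[F_1]\lesssim\ve^2T^{-\frac32}\E_{\min\{6,2\gamma-2\}}.
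\end{equation}
If $\gamma>4$, then also
\begin{align}
&[S^kF_0]\lesssim\ve^2T^{-2}\E_{2\gamma-2-k},\qquad[S^kF_1]\lesssim\ve^2T^{-\frac32}\E_\gamma&&(k\le2),\label{srcS}\\
&|S^kF_0|\lesssim\ve^2T^{-\frac52}\E_{2\gamma-4}\quad\text{for }|x|\ge\cc t/4&&(k\le1).\label{srcO}
\end{align}
The corresponding bounds for differences hold with $\ve\|U-U'\|$ in place of $\ve^2$.
\end{lemma}

\begin{proof}
Let $\beta_*=\min\{3,\beta-1\}$. Since $Z\ge\sqrt T$ and $Z\ge X$, \eqref{V} implies
\[
T^{-\frac12}[n]+[\nabla n]+[\m]+T^{\frac12}([\nabla\m]+[\nabla^2n])\lesssim T^{-\frac32}X^{-1}\ell^{1-\beta_*},\qquad[q]\lesssim T^{-2}\ell^{2-\beta}.
\]
Take one factor from $\V_\beta$ and the other from $\V_{\beta'}$. Then $q\nabla\theta$ is $O(T^{-2}\E_{\beta+\beta'-2})$ and $qn$ is $O(T^{-3/2}\E_{\beta+\beta'-2})$. Each other product in $F_1$ is $O(T^{-3/2}\E_{\beta_*+\beta'_*})$. In the outer region, and for $\beta'\ge3$, the weight of $\nabla\theta$ is $\lesssim T^{-1/2}\E_{\beta'-1}$. So $q\nabla\theta$ is $O(T^{-5/2}\E_{\beta+\beta'-3})$ there.

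Now apply the Leibniz rule with $(\beta,\beta')=(\gamma-i,\gamma-j)$, $i+j\le k$. The factors $S^ih(n)$ are bounded. For $\gamma>4$ the values of $\beta_*+\beta_*'$ are $6$, $\gamma+1$, $2\gamma-4$ and $\gamma$, all at least $\gamma$. Differences are treated in the same way.
\end{proof}

By \eqref{Sconv} and Lemmas \ref{linear}--\ref{prod}, the Duhamel map is a contraction on a ball $\|U\|\le C\ve$. We obtain a global solution with
\begin{equation}\label{sol}
\|U\|\lesssim\ve,\qquad\|U_\nl\|_{\V_{\min\{5,2\gamma-2\}}}\lesssim\ve^2.
\end{equation}

\subsection{The non-conservative term}
In this subsection and the next, $4<\gamma\le5$, so that $3<2b=2\gamma-5\le5$. A subscript ``ev'' or ``od'' denotes the even or odd part in $x$.

\begin{lemma}\label{parity}
For $k\le1$ and $|x|\le\cc T/2$,
\[
|(S^kq)_{\rm ev}|+|S^k(q-q^D)|\lesssim\ve T^{-\frac52},\qquad|(S^k\nabla\theta)_{\rm od}|\lesssim\ve T^{-2}.
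\]
\end{lemma}

\begin{proof}
We may assume $t\ge5$. The parts $S$ are $O(\ve T^{-3})$. By the proof of Lemma \ref{linear} and by Lemma \ref{couple}, $S^k\nabla\theta^H=O(\ve T^{-5/2})$, and $|S^kq^H_\lin|\lesssim\ve T^{1/2}\Hh_{\gamma-1}\lesssim\ve T^{-5/2}$ in the region considered.

By \eqref{unify}, $|S^kq_\nl^H|\lesssim\ve^2T^{1/2}\pi*\D_\gamma(t)$. Here $\pi$ is the measure in the proof of \eqref{IH} with $(a,p)=(0,2)$. It has bounded mass, and its density is $\lesssim T^{-2}|y|^{-2}$ on $|y|\le3\cc t/4$. Since $|y|^{-2}*\D_\gamma\lesssim T^{-1}$, this part of $\pi$ contributes $O(\ve^2T^{-5/2})$. The rest of $\pi$ lies at distance $\gtrsim t$ from $x$, and contributes $O(\ve^2T^{-1-\gamma/2})$.

It remains to treat the parts $D$. Let $a=-\frac12$ for $q$ and $a=0$ for $\nabla\theta$. If $K\in\mathbb D^a$ is odd (respectively even), then the even (respectively odd) part of $K*u$ is
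\[
\frac12\int[K(x-y)-K(x+y)]u(y)\,dy=O\big(T^{a-2}\||y|u\|_{L^1}\big).
\]
A kernel in $\mathbb D^{a-1/2}$ gives $O(T^{a-2}\|u\|_{L^1})$ without any symmetry. By Proposition \ref{G}(a) and \eqref{Sdata}, the data therefore contribute $O(\ve T^{a-2})$; here we use $\gamma>4$. By \eqref{srcS} and \eqref{srcO},
\[
\||y|S^kF_0(s)\|_{L^1}+\|S^kF_1(s)\|_{L^1}\lesssim\ve^2\jp s^{-3/2}.
\]
So the times $s\le t/2$ contribute $O(\ve^2T^{a-2})$. For $s\ge t/2$, the $L^\infty$ bounds of the sources give
\[
\ve^2\int_0^t\big(\jp\tau^aT^{-\frac72}+\jp\tau^{a-\frac12}T^{-3}\big)d\tau\lesssim\ve^2T^{a-2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{recast}
$f=\tilde F_0+\dv\tilde F_1$, where
\[
|S^k\tilde F_0|\lesssim\ve^2T^{-\frac52}\E_{2b+1}\quad(k\le1),\qquad|S^k\tilde F_1|\lesssim\ve^2T^{-\frac32}\E_{2b}\quad(k\le2).
\]
\end{lemma}

\begin{proof}
Let $\chi_1$ be a smooth function of $|x|/(\cc T)$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\bar F(t)=\int\chi_1F_0\,dx$. We claim that
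\begin{equation}\label{mean}
|\bar F|+|t\bar F'|\lesssim\ve^2T^{-5/2}.
\end{equation}
We have $t\bar F'=\int(S+3)(\chi_1F_0)\,dx$. Replacing $h(n)$ by $h(0)$ in $F_0$ costs $O(\ve^3T^{-3})$. It thus suffices to bound $\int\tilde\chi\,uv\,dx$, where $u=S^iq$, $v=S^j\nabla\theta$, $i+j\le1$, and $\tilde\chi$ is $\chi_1$ or $S\chi_1$.

We have $\|v\|_{L^1}\lesssim\ve$. By the proof of Lemma \ref{linear} and by \eqref{cD}, $\|u^D\|_{L^1}\lesssim\ve T^{-1/2}$. As $\tilde\chi$ is even,
\[
\int\tilde\chi\,uv=\int\tilde\chi\big[(u-u^D)v+(u^D)_{\rm ev}\,v+(u^D)_{\rm od}\,v_{\rm od}\big].
\]
Lemma \ref{parity} bounds each term by $\ve^2T^{-5/2}$, which proves \eqref{mean}.

By \eqref{srcS}, $|S^k(\chi_1F_0)|\lesssim\ve^2T^{-2}\D_{2b+1}$ for $k\le2$. Lemma \ref{anti} gives $\chi_1F_0=\bar F\varphi_t+\dv\mathcal B$ with $|S^k\mathcal B|\lesssim\ve^2T^{-3/2}\D_{2b}$. Take
\[
\tilde F_0=(1-\chi_1)F_0+\bar F\varphi_t,\qquad\tilde F_1=F_1+\mathcal B,
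\]
and use \eqref{srcS}, \eqref{srcO}, \eqref{mean} and $\gamma\ge2b$.
\end{proof}

\subsection{The nonlinear Huygens wave}
\begin{proposition}\label{Hnl}
$|n_\nl^H|+|\m_\nl^H|\lesssim\ve^2T^{-2}\ell^{-2b}$.
\end{proposition}

\begin{proof}
For $Y\le2$ this follows from \eqref{cH}. Outside $\mathcal C$, use \eqref{src} and \eqref{IH}. Take $(a,p,\kappa)=(\frac12,2,2\gamma-2)$ for $F_0$, and $(0,\frac32,6)$ for $F_1$. The result is
\[
\ve^2(T^{1/2}\Hh_{2\gamma-2}+\Hh_6)\lesssim\ve^2T^{-2}(Y^{4-2\gamma}+Y^{-5})\lesssim\ve^2T^{-2}Y^{-2b}.
\]

Inside $\mathcal C$ with $Y\ge2$, write $f$ as in Lemma \ref{recast}. By Proposition \ref{G}(b), $\tilde F_0$ is convolved with a kernel in $\mathbb H^1_1$, and $\tilde F_1$ with a kernel in $\mathbb H^1_2$. Lemma \ref{IBP} gives the bound $\ve^2$ times
\[
\frac{\sqrt T}Y\,\Hh_N\star(T^{-\frac52}\E_{2b+1})+\frac T{Y^2}\,(T^{-1}\Hh_N)\star(T^{-\frac32}\E_{2b}).
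\]
Apply \eqref{IH} with $(a,p)=(0,\frac52)$ and $(-1,\frac32)$. The expression is at most a constant times
\[
\frac{T^{-1}\D_{2b+1}+T^{\frac12}\Hh_{2b+1}}Y+T^{-\frac74}X^{-2}Y^{-\frac72}+\frac{T^{-\frac12}\log(1+T)\D_{2b}+\Hh_{2b}}{Y^2}+T^{-\frac54}X^{-3}Y^{-\frac72}.
\]
In the inner region, $X\lesssim Y\approx\sqrt T$, and every term is $\lesssim T^{-2}X^{-2b}$. In the outer part of $\mathcal C$, $Y\lesssim X\approx\sqrt T$, and every term is $\lesssim T^{-2}Y^{-2b}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We use two inequalities:
\begin{equation}\label{elem}
\mathcal W\lesssim T^{-2}Y^{-2b},\qquad\Hh_\gamma\lesssim\D_3+T^{-2}Y^{4-2\gamma}.
\end{equation}
The first follows from $T^{(5-\gamma)/2}Y^{\gamma-3}\lesssim Z^2$. The second follows from $\Hh_\gamma^2\lesssim\D_3\,T^{-2}Y^{4-2\gamma}$. Together with Lemma \ref{linear} and \eqref{sol}, they give \eqref{En}--\eqref{Eq} for $U_\lin$ and for $\nabla n$.

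Let $\gamma\le4$ and $\kappa=\min\{5,2\gamma-2\}$. Then $2b\le\min\{3,\kappa-2\}$, so $T^{1/2}\Hh_\kappa\lesssim T^{-2}Y^{-2b}$ and $T^{-1/2}\D_3\le T^{-2}X^{-2b}$. Thus \eqref{sol} gives \eqref{En}--\eqref{Eq} for $U_\nl$.

Let $\gamma>4$. By Lemmas \ref{short} and \ref{couple} with $\kappa=5$,
\[
|U^S_\nl|+|q^D_\nl|\lesssim\ve^2T^{-\frac12}\E_5,\quad|n^D_\nl|\lesssim\ve^2(T^{\frac12}\D_5+T^{-\frac12}\Hh_5),\quad|\m^D_\nl|\lesssim\ve^2(\D_3+\Hh_5).
\]
Here $T^{-1/2}\E_5\lesssim T^{-2}\ell^{-5}$. Also $T^{-2}\ell^{-2b}$ is dominated by each of the right sides of \eqref{En}--\eqref{Eq}, without the factor $\ve$. Proposition \ref{Hnl} and \eqref{elem} complete the proof of these three estimates. For every $\gamma$ we have shown in particular that
\begin{equation}\label{qnl}
|q_\nl|\lesssim\ve^2T^{-2}\ell^{-2b}.
\end{equation}

We turn to \eqref{conj}. If $\gamma\ge\frac72$, then $\|U_\nl\|_{\V_5}\lesssim\ve^2$, so $\m_\nl$ satisfies \eqref{conj}. By \eqref{elem}, so does $\Hh_\gamma$. If $\gamma\ge\frac{19}5$, the second term of $\mathcal W$ is at most
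\[
T^{-\frac75}Y^{-\frac95}Z^{-2}\lesssim(T^{-2}Y^{-3})^{\frac35}(T^{-\frac32}Z^{-3})^{\frac25}\lesssim T^{-2}Y^{-3}+\D_3.
\]
Lemma \ref{linear} then gives \eqref{conj}.\qed

\section{Optimality}
All data in this section satisfy \eqref{smooth}, so no restart is needed. After multiplication by a fixed constant they satisfy \eqref{data}.

\subsection{Slowly decaying data}
Let $3<\gamma<5$. Take $t_1$ large and $t_{j+1}=t_j^3$. Let either $d_j=t_j$ for all $j$, or $d_j=t_j^{5/6}$ for all $j$. Fix a unit vector $\omega_0$ and put $x_j=(\cc t_j+d_j)\omega_0$. Choose $\m_0=0$ and $n_0=\ve e\sum_ju_j$, where
\[
u_j(y)=d_j^{-\gamma}\,\chi_2\Big(\frac y{d_j}-\omega_0\Big)\,\chi_3\Big(\frac{|x_j-y|-\cc t_j}{\sqrt{t_j}}\Big).
\]
Here $\chi_2\ge0$ is a smooth bump with small support and $\chi_2(0)=1$. The function $\chi_3\ge0$ is a nonzero smooth bump supported in $(1,2)$. The supports of the $u_j$ are disjoint, and all derivatives of $n_0$ are $O(\ve\jp y^{-\gamma})$.

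On the support of $u_j$ we have $A(x_j-y,t_j)\approx t_j^{-2}$, and the direction of $x_j-y$ is close to $\omega_0$. Moreover, $\int u_j\approx d_j^{2-\gamma}\sqrt{t_j}$. On the supports of the other $u_i$, both $|x_j-y|$ and $||x_j-y|-\cc t_j|$ are $\gtrsim d_j+|y|$. These terms therefore contribute $O(t_j^{-N})$ at $(x_j,t_j)$. So does $G^D*u_j$, because no Riesz kernel acts on $n_0$. By Proposition \ref{G}(c),
\[
|q_\lin(x_j,t_j)|,\ |\m_\lin(x_j,t_j)|\gtrsim\ve\,t_j^{-3/2}d_j^{2-\gamma}.
\]

For $d_j=t_j$ this lower bound is $\ve t_j^{-2-b}$, and $\ell\approx\sqrt{t_j}$. By \eqref{qnl}, $|q(x_j,t_j)|\gtrsim\ve t_j^{-2-b}$ for small $\ve$. This proves Theorem \ref{T2}(i) for $r<\frac52$.

For (ii) we may increase $r$, and so assume $\frac72\le\gamma<\frac{19}5$. Take $d_j=t_j^{5/6}$. The right side of \eqref{conj} at $(x_j,t_j)$ is $O(t_j^{-3})$, and hence so is $\m_\nl$. But $t_j^3\cdot t_j^{-3/2+5(2-\gamma)/6}\to\infty$. This proves (ii).

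\subsection{Compactly supported data}
Now take $\gamma=5$. Let $\varphi\in C_c^\infty(B(0,1))$ have integral $1$, let $\mathbf v_0=(1,1,0)$, and choose
\[
n_0=0,\qquad\m_0^\pm=\ve e_\pm\mathbf v_0\varphi.
\]
For $|x|\le\cc t/4$ and large $t$, the kernels in the Huygens classes do not contribute to $U_\lin$. By \eqref{Newton}, this includes the $\mathbb H^0$ part of $J$. Since $W^D\Pi\in\mathbb D^0$, we get from \eqref{Gmm} and \eqref{sol} that in this region
\begin{equation}\label{Stokes}
T^{-\frac12}|n|+|\nabla n|\lesssim(\ve^2+\ve T^{-1})\D_5,\qquad\m^\pm=\ve e_\pm v^\pm+O\big((\ve^2+\ve T^{-\frac12})\D_3\big).
\end{equation}
Here $v^\pm=(I+\nabla^2(-\Delta)^{-1})\Gamma^\pm(t)\mathbf v_0$ is a Stokes flow. At $|x|=t^{2/3}$, \eqref{Newton} gives $|v^\pm|\approx|x|^{-3}$. Hence $|\m^\pm|\gtrsim\ve t^{-2}$ there, which proves Theorem \ref{T2}(iii).

By Plancherel's formula, and because the spherical mean of $(1-\omega_1\,\omega\cdot\mathbf v_0)(1-\omega_2\,\omega\cdot\mathbf v_0)$ is $1-\frac23+\frac2{15}$,
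\begin{equation}\label{quad}
\int v_1^\pm v_2^\pm\,dx=\frac7{15}(8\pi\nu_1^\pm t)^{-3/2}.
\end{equation}
Suppose that \eqref{Eq} holds with some $b'>\frac52$. For large $\Lambda$, test the $e$-component of \eqref{wave} against
\[
\Xi=\eta(t/\Lambda)\,\chi_4(|x|/\Lambda)\,x_1x_2.
\]
Here $0\le\eta\in C_c^\infty(1,2)$ is nonzero, and $\chi_4$ is smooth, equals $1$ near $0$ and vanishes on $[\cc/4,\infty)$. We obtain
\begin{equation}\label{test}
\iint\big[q\,\Xi_{tt}-\cc^2q\Delta\Xi+(e\cdot\nu n)\Delta\Xi_t+(e\cdot\sigma n)\Delta^2\Xi\big]=\iint\big[(e\cdot F_0)\cdot\nabla\Xi-(e\cdot F_1):\nabla^2\Xi\big].
\end{equation}

\emph{The left side is $o(\Lambda^{-1/2})$.} The function $\Xi$ is even in $x$. By Lemma \ref{parity} and our supposition, the first term is at most a constant times
\[
\Lambda^{-1}\int\min\{\Lambda^{-\frac52},\Lambda^{-2}(1+|x|/\sqrt\Lambda)^{-2b'}\}|x|^2dx=\Lambda^{-\frac12}\int\min\{\Lambda^{-\frac12},\jp y^{-2b'}\}|y|^2dy.
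\]
The last integral tends to zero because $2b'>5$.

Since $x_1x_2$ is harmonic, $\Delta\Xi$ is supported in $|x|\approx t\approx\Lambda$. This set has measure $O(\Lambda^4)$, and the $j$-th derivatives of $\Delta\Xi$ are $O(\Lambda^{-j})$. On it, $q=o(\Lambda^{-9/2})$ and $n=O(\Lambda^{-7/2})$. This settles the second and fourth terms.

For the third term, Proposition \ref{Hnl} gives $n=n^D+O(\Lambda^{-9/2})$ on that set. By \eqref{blocks}, $n^D=-\dv\Theta$, where $\Theta$ is produced from $\m_0$ and $f$ by the kernel $(1-\chi_0)W^D\in\mathbb D^1$. Bounding one factor $\jp\tau^{1/2}$ by $T^{1/2}$ and using \eqref{cD}, we get $|\Theta|\lesssim T\E_5\approx\Lambda^{-3}$. After one integration by parts, the third term is $O(\Lambda^{-1})$.

\emph{The right side is $\gtrsim\ve^2\Lambda^{-1/2}$.} Every term in \eqref{F} other than $-\m\otimes\m$ has a factor $n$ or $\nabla n$. By \eqref{Stokes} and the proof of Lemma \ref{prod}, these terms contribute $O((\ve^3+\ve^2\Lambda^{-1})\Lambda^{-1/2})$; here we use $|\nabla\Xi|\lesssim|x|$ and $|\nabla^2\Xi|\lesssim1$. By \eqref{Stokes} and \eqref{quad}, the remaining term equals
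\[
\frac{14}{15}\ve^2\sum_\pm e_\pm^3\int\eta(t/\Lambda)(8\pi\nu_1^\pm t)^{-3/2}dt+O(\ve^3\Lambda^{-\frac12})+o(\Lambda^{-\frac12}).
\]
Both $e_\pm$ are positive. For small $\ve$ this contradicts \eqref{test} as $\Lambda\to\infty$. The proof of Theorem \ref{T2} is complete.\qed

\subsection{Proof of Corollary \ref{Cor}}
For $\beta>3$ we have $\|\D_\beta\|_{L^p}\approx T^{-\frac32+\frac3{2p}}$ and $\|\Hh_\beta\|_{L^p}\approx T^{-\frac52+\frac5{2p}}$. The first formula also holds for $\beta=3$ and $p>1$. So \eqref{sol} gives the bound on $n$, and the bound on $\m$ for $p>1$. For $p=1$, use Young's inequality and \eqref{src}: the rows $\m$ of $G^D+G^H$ have $L^1$ norm $O(T^{1/2})$, and their gradients have bounded $L^1$ norm. For $q$, interpolate between $\|q\|_{L^1}\le\|n\|_{L^1}$ and \eqref{Eq}. In each case $U_\nl$ obeys the bound with $\ve^2$ in place of $\ve$.

It therefore suffices to prove the lower bounds for $U_\lin$. Take $n_0=0$ and $\m_0=\ve(e+e^\perp)\otimes\mathbf v_0\,\varphi$. By Lemma \ref{W}, $t\,n_\lin(\sqrt t\,x,t)$ converges locally uniformly to the nonzero function $-\ve e^\perp\,\mathbf v_0\cdot\nabla\mathcal F^{-1}[\Phi(|\xi|^2)]$. By Proposition \ref{G}(c), $|q_\lin|$ and $|\m_\lin|$ are $\gtrsim\ve t^{-2}$ on a set of measure $\approx t^{5/2}$. Finally, $\operatorname{curl}\m_\lin=\Gamma*\operatorname{curl}\m_0$. So $t^{3/2}\m_\lin(\sqrt t\,x,t)$ has a nonzero limit when paired with the curl of a suitable test field. H\"older's inequality then gives $\|\m_\lin\|_{L^p}\gtrsim\ve t^{-\frac32+\frac3{2p}}$.\qed

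\section{Appendix: Analytic tools}
Let $\mathsf s_\rho$ be the uniform probability measure on the sphere $|y|=\rho$. For radial $u$,
\[
\mathsf s_\rho*u(x)=\frac1{2\rho|x|}\int_{|\rho-|x||}^{\rho+|x|}u(z)z\,dz.
\]
Applying this to $(1+z^2/T)^{-\beta/2}$, we get, for $\beta>2$,
\begin{equation}\label{sph}
\mathsf s_\rho*\D_\beta\approx T^{-\frac32}\Big(1+\frac{|\rho-|x||}{\sqrt T}\Big)^{2-\beta}\Big(1+\frac{\rho+|x|}{\sqrt T}\Big)^{-2},\qquad\mathsf s_{\cc t}*\D_\beta\approx\Hh_\beta.
\end{equation}
The same formula shows that $\mathsf s_\rho*\mathsf s_{\rho'}$ has density $(8\pi\rho\rho'|y|)^{-1}$ on $|\rho-\rho'|\le|y|\le\rho+\rho'$.

\begin{lemma}\label{basic}
Let $\kappa>3$, $2<\beta\le3$ and $t=\tau+s$. Then
\begin{gather*}
\D_\kappa(\tau)*\D_\kappa(s)\lesssim\D_\kappa(t),\qquad\D_3(\tau)*\D_\kappa(s)\lesssim\log\frac{2T}{\jp\tau}\,\D_3(t),\\
(\D_3\mathbf 1_{|x|\le2\cc t})(t)*\D_\beta(t)\lesssim\log(1+T)\,\D_\beta(t).
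\end{gather*}
\end{lemma}

\begin{proof}
Let $z$ and $y=x-z$ be the arguments of the two factors. If $|x|\ge\sqrt T$, then $\D_\kappa(y,s)\lesssim\D_\kappa(x,t)$ for $|y|\ge|x|/2$, and similarly for $z$. If $|x|\le\sqrt T$, bound the factor with the larger time by $T^{-3/2}$. This proves the first inequality.

For the second, $\D_3(z,\tau)\lesssim\D_3(x,t)$ when $|z|\ge(|x|+\sqrt T)/4$. On the complementary ball, $\D_3(\tau)$ has mass $\lesssim\log(2T/\jp\tau)+\log(1+X)$. There $\D_\kappa(y,s)\lesssim\D_\kappa(x,t)$, unless $|x|\le\sqrt T$ and $s\le t/2$. In that case $\D_3(\tau)\lesssim T^{-3/2}$ suffices.

For the third, the region $|y|\ge|x|/2$ contributes $\D_\beta$ times the mass of the first factor. The rest is empty unless $|x|\le4\cc t$, and it contributes at most $\D_3X^{3-\beta}\log(1+X)$.
\end{proof}

The next lemma plays the role of the case-by-case wave interaction estimates of \cite{LN,LWW,WWZ}.

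\begin{lemma}\label{inter}
Let $\kappa>3$, $a\le2$, $p>0$, $a+p>0$ and $t\ge1$. Put
\[
M=\int_0^t\jp\tau^a\jp s^{-p}ds,\qquad M'=T^{-p}\int_0^t\jp\tau^ad\tau.
\]
Then
\begin{align}
(T^a\D_\kappa)\star(T^{-p}\E_\kappa)&\lesssim M\D_\kappa+M'\Hh_\kappa+\mathbf 1_{\mathcal C}\,T^{\frac{a-p}2-1}X^{-2-p}Y^a,\label{ID}\\
(T^a\Hh_\kappa)\star(T^{-p}\E_\kappa)&\lesssim M'\D_\kappa+M\Hh_\kappa+\mathbf 1_{\mathcal C}\,T^{\frac{a-p}2-1}X^{a-2}Y^{-p}.\label{IH}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{sph} and Lemma \ref{basic}, each left side is $\lesssim\pi*\D_\kappa(t)$, where
\[
\pi=\int_0^t\jp\tau^a\jp s^{-p}(\delta_0+\mathsf s_{\cc s})\,ds\quad\text{or}\quad\pi=\int_0^t\jp\tau^a\jp s^{-p}\,\mathsf s_{\cc\tau}*(\delta_0+\mathsf s_{\cc s})\,ds.
\]
Both measures are radial, have mass $2M$, and are supported in $|y|\le\cc t$. Put $u=|y|/\cc$ and $d=t-u$.

Away from the origin, the first measure has density $\approx u^{-2}\jp u^{-p}\jp d^a$. Its mass on $u\ge t/2$ is $\lesssim M'$. The second has density comparable to
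\[
u^{-2}\jp u^a\jp d^{-p}+u^{-1}\int_{d/2}^{t-d/2}\frac{\jp\tau^a\jp s^{-p}}{\tau s}\,ds.
\]
The last term is $\lesssim T^{a-p-2}$ for $u\le3t/4$. It is $\lesssim T^{a-2}d^{-p}$ for $u\ge3t/4$ and $d\ge1$, because $p>0$ and $a+p>0$. In both cases it is dominated by the first term. So the mass of the second measure on $u\le t/2$ is $\lesssim M'$.

If $x\in\mathcal C$ and $\ell$ exceeds a large constant, let $\Sigma$ be the shell $||y|-|x||\le\frac12\min\{|x|,\cc t-|x|\}$. Otherwise let $\Sigma$ be empty. On $\Sigma$ we have $u\approx\sqrt TX$ and $d\approx\sqrt TY$. Since $\D_\kappa$ has bounded integral, $\Sigma$ contributes the last terms of \eqref{ID} and \eqref{IH}.

For a sphere of radius $\rho\le\cc t$ not in $\Sigma$, we have $1+|\rho-|x||/\sqrt T\gtrsim\ell$. So $\mathsf s_\rho*\D_\kappa\lesssim\E_\kappa$ by \eqref{sph}. This improves to $\D_\kappa$ if $\rho\le\cc t/2$. Indeed, $\E_\kappa\approx\D_\kappa$ for $|x|\le3\cc t/4$, while $|x|-\rho\gtrsim|x|$ otherwise. In the same way it improves to $\Hh_\kappa$ if $\rho\ge\cc t/2$. The bounds on the masses complete the proof.
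\end{proof}

\begin{lemma}\label{couple}
Let $3<\kappa\le5$, $|F_0|\le T^{-2}\E_\kappa$, $|F_1|\le T^{-3/2}\E_\kappa$ and $f=F_0+\dv F_1$. Let $K$ vanish for $t\le1$ and have order $a\in\{-\frac12,0,\frac12\}$. Then
\begin{align}
|K\star f|&\lesssim T^a\D_\kappa+\begin{cases}T^{-1/2}\Hh_\kappa,&a=\pm\frac12,\\\frac YZ\Hh_\kappa,&a=0,\end{cases}&&\text{if }K\in\mathbb D^a,\label{cD}\\
|K\star f|&\lesssim T^a\Hh_\kappa+T^{\max\{a,0\}-1}\D_3\mathbf 1_{\mathcal C}&&\text{if }K\in\mathbb H^a,\label{cH}\\
|K\star f|&\lesssim T^a(\D_3+\Hh_\kappa)&&\text{if $K$ is a Riesz kernel and }a\le0.\notag
\end{align}
\end{lemma}

\begin{proof}
Move the divergence onto $K$ and use
\begin{equation}\label{unify}
\jp\tau^a\jp s^{-2}+\jp\tau^{a-\frac12}\jp s^{-\frac32}\lesssim T^{\frac12}\jp\tau^{a-\frac12}\jp s^{-2}.
\end{equation}
Apply Lemma \ref{inter} with exponents $(a-\frac12,2)$. Then $T^{1/2}M\lesssim T^a$ and $T^{1/2}M'\lesssim T^{\max\{a,0\}-1}$. It remains to examine the terms supported in $\mathcal C$.

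For $K\in\mathbb D^a$ this term is $T^{\frac a2-\frac74}X^{-4}Y^{a-\frac12}$. In the inner region it is $\lesssim T^a\D_5$. In the outer region it is $\approx T^{\frac a2-\frac{15}4}Y^{a-\frac12}$. This is bounded by $T^{1/2}\D_5$, $\frac YZ\Hh_5$, $T^{-1/2}\Hh_5$ for $a=\frac12,0,-\frac12$ respectively.

For $K\in\mathbb H^a$ the term is $T^{\frac a2-\frac74}X^{a-\frac52}Y^{-2}$. It is $\lesssim T^{a-1}\D_3$ in the inner region and $\lesssim T^a\Hh_5$ in the outer region.

For a Riesz kernel, the part $\E_N$ is covered by the two cases above. By \eqref{sph}, $\mathsf s_{\cc s}*\D_3(t)\lesssim(1+s/\sqrt T)\D_3(t)$. So, by Lemma \ref{basic}, the remaining part is at most a constant times
\[
\D_3\,T^{\frac12}\int_0^t\jp\tau^{a-\frac12}\jp s^{-2}\Big(1+\frac s{\sqrt T}\Big)\log\frac{2T}{\jp\tau}\,ds\lesssim T^a\D_3.\qedhere
\]
\end{proof}

\begin{lemma}\label{IBP}
Let $K\in\mathbb H^a_l$ vanish for $t\le1$, and let $d=\cc t-|x|>0$. Then, at the point $(x,t)$,
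\[
|K\star F|\lesssim\Big(\frac td\Big)^l\,(T^{a-l}\Hh_N)\star\sum_{k\le l}|S^kF|.
\]
\end{lemma}

\begin{proof}
Fix $(x,t)$. Denote the variables of $K$ by $(z,\tau)$, with $z=\varrho\omega$. Put
\[
\delta(\omega)=\cc t-x\cdot\omega\ge d,\qquad\Omega=t^{-1}x\cdot\nabla_\omega,\qquad V=t\partial_\tau+x\cdot\nabla_z=-\delta\,\partial_\varrho+t(L+\varrho^{-1}\Omega).
\]
Define $\mathbb K^a$ and $\mathbb K^a_l$ like $\mathbb H^a$ and $\mathbb H^a_l$, with the rotations replaced by the single field $\Omega$ and with bounds uniform in $(x,t)$. Then $\mathbb H^a_l\subset\mathbb K^a_l$. The field $S$ preserves $\mathbb K_l^a$, and $L+\varrho^{-1}\Omega$ maps it into $\mathbb K_l^{a-1}$.

For $u=x\cdot\omega$ we have $t\Omega u=|x|^2-u^2$. By induction, $|\Omega^j\delta|\lesssim|x|-u\le\delta$ for $j\ge1$. Hence multiplication by $d/\delta$ preserves $\mathbb K^a_l$.

We prove the estimate for $K\in\mathbb K^a_l$ by induction on $l$; the case $l=0$ is trivial. Write $K=\partial_\varrho K'+K_0$ with $K'\in\mathbb K^a_{l-1}$ and $K_0\in\mathbb K^{a-l}$. The term $K_0$ is harmless, since $d\le\cc t$. With $\tilde K=(d/\delta)K'$,
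\[
\partial_\varrho K'=-\frac1dV\tilde K+\frac td(L+\varrho^{-1}\Omega)\tilde K.
\]
The last kernel is $t/d$ times an element of $\mathbb K^{a-1}_{l-1}$, so the induction hypothesis applies to it. For the other one, keep the kernel $\tilde K$ fixed. At the point $(x,t)$, \eqref{Sconv} gives
\[
(V\tilde K)\star F=S(\tilde K\star F)=(S\tilde K+4\tilde K)\star F+\tilde K\star SF.
\]
These kernels lie in $\mathbb K^a_{l-1}$. The induction hypothesis and $\jp\tau\lesssim t$ finish the proof.
\end{proof}

\begin{lemma}\label{anti}
Let $\varphi_t=T^{-3/2}\varphi(x/\sqrt T)$, where $\varphi\in C_c^\infty(B(0,1))$ has integral $1$. Suppose that $\kappa>4$ and $|S^ku|\lesssim T^{-p}\D_\kappa$ for $k\le2$. Then $u=\varphi_t\int u\,dx+\dv\mathcal B$, with $|S^k\mathcal B|\lesssim T^{\frac12-p}\D_{\kappa-1}$ for $k\le2$.
\end{lemma}

\begin{proof}
Set
\[
\mathcal B(\varphi_t,u)=\int_0^1\!\!\int y\,[\varphi_t(y)u(x-\vartheta y)-u(y)\varphi_t(x-\vartheta y)]\,dy\,d\vartheta.
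\]
The divergences of the two terms are $u-\varphi_t*u$ and $\varphi_t*u-\varphi_t\int u$. To estimate $\mathcal B$, rescale to $T=1$. The first term is $O(\jp x^{-\kappa})$. The second is bounded because $\kappa>4$. For $|x|\ge2$ it is at most a constant times $\int_0^1\vartheta^{-3}(|x|/\vartheta)^{1-\kappa}d\vartheta\lesssim|x|^{1-\kappa}$. Finally,
\[
S\mathcal B(\varphi_t,u)=\mathcal B(S\varphi_t+4\varphi_t,u)+\mathcal B(\varphi_t,Su),
\]
and $S^k\varphi_t$ has the same size and support bounds as $\varphi_t$.
\end{proof}

\end{document}
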